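\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iprod}{\mathbin{\lrcorner}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Hd}{\dot{\mathrm{H}}}
\newcommand{\Bd}{\dot{\mathrm{B}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
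\newcommand{\LH}{\Delta_{\mathcal{H}}}
\newcommand{\AH}{\mathbb{A}_{\mathcal{H}}}
\newcommand{\Dj}{\dot{\Delta}_j}
\newcommand{\one}{\mathbf{1}_+}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Hodge decomposition in homogeneous function spaces on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gaudin's Hodge decomposition for differential forms of any degree on $\Rp$, in the spaces $\Hd^{s,p}$, $\Bd^s_{p,q}$, $\mathrm{H}^{s,p}$ and $\mathrm{B}^s_{p,q}$, for all $p\in(1,\infty)$, $q\in[1,\infty]$ and $s\in(-1+\frac1p,\frac1p)$. Two mollifications show that reflection across the boundary is a similarity between the pair $(\dd,\dd^*)$ on $\Rp$ and the pair $(\dd,\delta)$ acting on reflection-invariant forms on $\Rn$. The decomposition, the formula for its projector and the bounded holomorphic functional calculus of the Hodge--Stokes operator can then be read off from Fourier symbols. No theory of partial traces and no preliminary $\LL^2$-theory are needed. The same similarity gives the decomposition in homogeneous Besov spaces up to $s<2+\frac1p$, and global-in-time maximal regularity, without interpolating any operator domain. The one half-space estimate on which the argument rests is proved in the appendix.
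\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and interests}

\subsubsection{One mirror is enough: differential forms and the Hodge decomposition}

To remove the pressure from the equations of an incompressible fluid, one splits a vector field into a gradient and a divergence-free field tangent to the boundary. In $\LL^2$ this Helmholtz decomposition is orthogonal. In other spaces its validity depends on the domain and on the exponents. It is classical in $\LL^p(\Rp)$, see \cite[Chapter~III]{Galdi}. Fabes, Mendez and Mitrea \cite{FMM} treated bounded Lipschitz domains, and Fujiwara and Yamazaki \cite{FY} treated Sobolev and Besov spaces on smooth bounded and exterior domains. For differential forms on bounded Lipschitz domains, see McIntosh and Monniaux \cite{MM}.

For forms, the gradient becomes the exterior derivative $\dd$. The divergence becomes $\dd^*$, which is the coderivative $\delta$ subject to the boundary condition $\nu\iprod u=0$. The associated Hodge Laplacian is $-\LH=(\dd+\dd^*)^2$. Our purpose is to give a simpler proof of the following theorem of Gaudin \cite[Theorem~1.1]{G}.

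\begin{theorem}[see Theorem \ref{thm:hodge} \& Corollary \ref{cor:high}]\label{thm:main}
Let $p\in(1,\infty)$, $q\in[1,\infty]$, $s\in(-1+1/p,1/p)$ and $0\leqslant k\leqslant n$. Let $\X$ be one of $\Hd^{s,p}$, $\Bd^s_{p,q}$, $\mathrm{H}^{s,p}$, $\mathrm{B}^s_{p,q}$. Denote by $\X_{\mathfrak t,\sigma}$ and $\X_\gamma$ the kernels of $\dd^*$ and $\dd$ in $\X(\Rp,\Lambda^k)$.
\begin{enumerate}
\item The generalized Helmholtz--Leray projector $\PP$ is bounded from $\X(\Rp,\Lambda^k)$ onto $\X_{\mathfrak t,\sigma}$, and
\[
\PP=\I-\dd(-\LH)^{-\frac12}\dd^*(-\LH)^{-\frac12}.
\]
\item The range of $\I-\PP$ is $\X_\gamma$, and $\X(\Rp,\Lambda^k)=\X_{\mathfrak t,\sigma}\oplus\X_\gamma$ is a topological direct sum.
\end{enumerate}
\end{theorem}

The companion result \cite[Theorem~1.2]{G} concerns the Hodge--Stokes operator $\AH$, the part of $-\LH$ in $\X_{\mathfrak t,\sigma}$.

\begin{theorem}[see Theorem \ref{thm:stokes}]\label{thm:main2}
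For the same spaces and every $\mu\in(0,\pi)$, the operator $\AH$ has a bounded $\mathbf{H}^\infty(\Sigma_\mu)$-functional calculus on $\X_{\mathfrak t,\sigma}$.
\end{theorem}

Reflection is an old tool for such problems. Doubling a manifold across its boundary appears in the Hodge theory of Duff and Spencer \cite{DS}, and the splitting of the Hodge boundary conditions into Dirichlet and Neumann conditions is used by Geissert, Heck and Trunk \cite{GHT}. The reflection $\E$ used below is that of \cite{G}, where it is shown to commute with $\dd$, with $\dd^*$ and with the resolvent \cite[Lemma~2.26, Theorem~2.29]{G}. Breit and Gaudin \cite[Section~4.3]{BG} return to the decomposition and extend it to endpoint Besov spaces and to bounded domains. We claim no novelty for $\E$, or for writing $\PP$ as a reflected whole-space projector, which is classical for vector fields.

The simplification is in how this is justified and used. The proof in \cite{G} constructs partial traces in homogeneous spaces and develops the $\LL^2$-theory of the Hodge--Dirac operator. It carries the boundary conditions over to $\X$ by density, proves closedness and commutation lemmas on $\Rp$, and then repeats the $\LL^2$ argument in $\X$. We replace these steps by one pair of \emph{equivalences}, Proposition \ref{prop:key}:
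\[
u\in\D(\dd)\iff \dd\E u\in\X,\qquad\qquad u\in\D(\dd^*)\iff\delta\E u\in\X .
\]
The first comes from the usual one-sided mollifier and the second from an even mollifier. In both cases the boundary term disappears by parity \emph{before} the limit is taken, so it never has to be estimated. All remaining computations take place on $\Rn$. The argument is the same for the four scales, including $q=\infty$.

Like \cite{G}, we need multiplication by the indicator of $\Rp$ to be bounded on $\X$. This goes back to Shamir \cite{Sh} and Strichartz \cite{St}, and \cite{G} takes it from \cite{G0}. We prove it in Appendix \ref{app} by the commutator method of Lindemulder, Meyries and Veraar \cite[Section~4]{LMV}, in a scale-invariant form. Thus we rely only on the textbook facts about $\Rn$ listed in Section \ref{sec:spaces}. Section \ref{sec:hodge} and the appendix contain the whole proof of Theorems \ref{thm:main} and \ref{thm:main2}.

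\subsubsection{Global-in-time maximal regularity without interpolation of domains}

The Hodge--Stokes system is
\begin{equation}\tag{HSS}\label{HSS}
\left\{\begin{aligned}
\partial_tu-\Delta u=f,\quad \delta u&=0&&\text{in }(0,T)\times\Rp,\\
\nu\iprod u=0,\quad\nu\iprod\dd u&=0&&\text{on }(0,T)\times\partial\Rp,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Estimates that are uniform in $T$ and allow $\LL^1$ in time are obtained in \cite[Theorem~1.3]{G} from the homogeneous Da Prato--Grisvard theorem of Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT}. That route requires the real interpolation spaces of the homogeneous domain of $\AH$, whose computation also yields the decomposition for $s>1/p$.

We reach $s>1/p$ by differentiating the reflected form once or twice. Chemin's dyadic estimate for the heat equation \cite{Ch} then applies directly, as in the treatment of the half-space heat equation by Danchin and Mucha \cite{DM}. The spaces in the next statement are defined in Section \ref{sec:high}.

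\begin{theorem}[see Theorem \ref{thm:mr}, which also covers $q=\infty$]\label{thm:main3}
Let $p\in(1,\infty)$, $q\in[1,\infty)$, $s\in(-1+1/p,1/p+2/q)$ and $r:=s+2-2/q$. Assume that $s,r\notin\mathbb{N}+1/p$ and that $(\mathcal C_{r,p,q})$ holds. Let $T\in(0,\infty]$, $f\in\LL^q((0,T),\Bd^{s,\sigma}_{p,q,\HH})$ and $u_0\in\Bd^{r,\sigma}_{p,q,\HH}$. Then \eqref{HSS} has a unique mild solution $u\in\mathrm{C}_b([0,T),\Bd^{r,\sigma}_{p,q,\HH})$, and
\begin{equation}\label{eq:mr}
\|u\|_{\LL^\infty(\Bd^r_{p,q})}+\|(\partial_tu,\nabla^2u)\|_{\LL^q(\Bd^s_{p,q})}\lesssim_{p,q,s,n}\|f\|_{\LL^q(\Bd^s_{p,q})}+\|u_0\|_{\Bd^r_{p,q}}.
\end{equation}
\end{theorem}

We do not revisit the variants with fractional time regularity in \cite[Section~3.2]{G}, or the endpoints $p=1,\infty$ of \cite{BG}.

\subsection{Notations, definitions and standard facts}

We take $n\geqslant2$ and write $x=(x',x_n)$. The indicator of $\Rp=\{x_n>0\}$ is $\one$, the outer normal is $\nu=-e_n$, and $\R$ is restriction to $\Rp$. We set $\Sigma_\mu=\{z\neq0:|\arg z|<\mu\}$.

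\subsubsection{Sobolev and Besov spaces on the whole space}\label{sec:spaces}

Let $(\Dj)_{j\in\mathbb Z}$ be a radial Littlewood--Paley decomposition. As in \cite{G}, homogeneous spaces are taken inside
\[
\Sch'_h=\{U\in\Sch':\|\Theta(\lambda D)U\|_{\LL^\infty}\to0\text{ as }\lambda\to\infty,\text{ for all }\Theta\in\mathrm{C}_c^\infty\}.
\]
Every $U\in\Sch'_h$ is the sum of its blocks $\Dj U$. The set $\Sch'_h$ contains $\LL^p$ for $p<\infty$ and the bounded functions that tend to $0$ at infinity. It contains no nonzero polynomial. The space $\Bd^s_{p,q}$ is complete when
\begin{equation}\tag{$\mathcal C_{s,p,q}$}\label{C}
s<n/p,\qquad\text{or}\qquad q=1\text{ and }s\leqslant n/p,
\end{equation}
and $\Hd^{s,p}$ is complete when $s<n/p$. In these cases each class modulo polynomials has exactly one representative in $\Sch'_h$, so results stated modulo polynomials apply.

From now on $\X$ is one of the four spaces on $\Rn$, with $1<p<\infty$, and \eqref{C} is assumed if $\X$ is homogeneous. For Sobolev spaces we put $q=p$. We call $\X$ \textbf{admissible} if $-1+1/p<s<1/p$. We use the following facts, see \cite[Chapter~6]{BL}, \cite[Chapters~2 and~5]{T} and \cite[Chapter~2]{BCD}.

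\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Mikhlin.) Let $m$ be smooth on $\Rn\setminus\{0\}$, with $|\partial^\alpha m(\xi)|\leqslant M|\xi|^{-|\alpha|}$ for $|\alpha|\leqslant n+1$. Then $m(D)U:=\sum_jm(D)\Dj U$ is bounded on $\X$, with norm $\lesssim M$. Products of symbols correspond to compositions.
\item\label{F2} The space $\Sch_0=\{f:\hat f\in\mathrm{C}_c^\infty(\Rn\setminus\{0\})\}$ is dense in $\X$ if $q<\infty$. Admissible spaces contain $\Sch$. For admissible indices, $\Hd^{s,p}=(\Hd^{-s,p'})'$ and $\Bd^s_{p,\infty}=(\Bd^{-s}_{p',1})'$, and likewise without dots.
\item\label{F3} $\mathrm{H}^{s,p}$ equals $\LL^p\cap\Hd^{s,p}$ if $s\geqslant0$, and $\LL^p+\Hd^{s,p}$ if $s\leqslant0$. If $s_0<s_1<n/p$, $0<\theta<1$ and $s=(1-\theta)s_0+\theta s_1$, then $\Bd^s_{p,q}=(\Hd^{s_0,p},\Hd^{s_1,p})_{\theta,q}$, and likewise without dots.
\item\label{F4} (Used only in Section \ref{sec:mr}.) There is $c>0$ such that every block $V=\Dj U\in\LL^p$ satisfies
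\begin{gather*}
\|\nabla V\|_{\LL^p}\sim2^j\|V\|_{\LL^p},\qquad \|e^{t\Delta}V\|_{\LL^p}\lesssim e^{-c4^jt}\|V\|_{\LL^p},\\
\|V\|_{\LL^\infty}\lesssim2^{jn/p}\|V\|_{\LL^p},\qquad\sup_{x_n}\|V(\cdot,x_n)\|_{\LL^p(\mathbb{R}^{n-1})}\lesssim2^{j/p}\|V\|_{\LL^p}.
\end{gather*}
\end{enumerate}

\subsubsection{Function spaces on the half-space}

The space $\X(\Rp):=\R\X$ carries the quotient norm and, if $q=\infty$, the quotient weak$^*$ topology. A \textbf{mollifier} is a function $\varphi\in\mathrm{C}^\infty_c(\Rn)$ with integral $1$. We write $\varphi_\eps=\eps^{-n}\varphi(\cdot/\eps)$ and $U_\eps=\varphi_\eps*U$. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:cut}
Let $\X$ be admissible and $U\in\X$. The limit
\[
\chi U:=\lim_{\eps\to0}\one U_\eps
\]
exists in $\Sch'$ and does not depend on the mollifier. The operator $\chi$ is bounded on $\X$, and weak$^*$ continuous if $q=\infty$.
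\end{proposition}

A mollifier is \textbf{one-sided} if its support lies in $\{x_n<0\}$. For such a mollifier, the values of $U_\eps$ on $\Rp$ depend only on $u=\R U$. Hence $\E_0u:=\chi U$ defines a bounded operator $\E_0:\X(\Rp)\to\X$, the extension by zero, by a formula that does not involve $\X$. The distribution $\E_0u$ equals $u$ on $\Rp$ and vanishes on $\{x_n<0\}$.

\subsubsection{Differential forms and the operators}

Let $\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^n$ be the complex exterior algebra of $\Rn$. Forms are written $U=\sum_IU_I\,\dd x_I$, and function spaces of forms are defined coefficientwise. We set $\dd=\sum_ie_i\wedge\partial_i$ and $\delta=-\sum_ie_i\iprod\partial_i$. Then $\dd^2=\delta^2=0$ and $\dd\delta+\delta\dd=-\Delta$.

Let $\X$ be admissible. The domain $\D(\dd)$ consists of the $u\in\X(\Rp,\Lambda)$ with $\dd u\in\X(\Rp,\Lambda)$. The operator $\dd^*$ is $\delta$ on the domain $\D(\dd^*)$ of those $u\in\X(\Rp,\Lambda)$ with $\delta u\in\X(\Rp,\Lambda)$ and $\nu\iprod u=0$ on the boundary. As in \cite[Appendix~A]{G}, this boundary value is defined by Green's formula
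\[
\langle\nu\iprod u,\Psi\rangle_{\partial\Rp}=\langle\E_0u,\dd\Psi\rangle-\langle\E_0\delta u,\Psi\rangle,\qquad\Psi\in\Sch(\Rn,\Lambda).
\]
We only need to know when it vanishes, and by this definition
\begin{equation}\label{eq:bc}
\nu\iprod u=0\iff\delta\E_0u=\E_0\delta u\quad\text{in }\Sch'(\Rn,\Lambda).
\end{equation}

The operator $\dd+\dd^*$ has domain $\D(\dd)\cap\D(\dd^*)$, and $-\LH$ is its square. Kernels are denoted by $\N(\cdot)$. For an injective sectorial operator $A$, we use the usual functional calculus \cite[Chapter~2]{H}. Thus $f(A)$ is a Cauchy integral if $f$ decays like a power at $0$ and $\infty$, and $f(A)=e(A)^{-1}(ef)(A)$ with $e(z)=z(1+z)^{-2}$ if $f$ is merely bounded.

\section{The Hodge Laplacian, the Hodge decomposition and the Hodge--Stokes operator}\label{sec:hodge}

\subsection{The whole space}

By \ref{F1}, the Riesz transforms $\dd(-\Delta)^{-1/2}$ and $\delta(-\Delta)^{-1/2}$, with symbols $i|\xi|^{-1}\xi\wedge{}$ and $-i|\xi|^{-1}\xi\iprod{}$, are bounded on $\X$. Since $\xi\iprod(\xi\wedge a)+\xi\wedge(\xi\iprod a)=|\xi|^2a$, we may set
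\begin{equation}\label{eq:P0}
\PP_{\Rn}:=\delta(-\Delta)^{-\frac12}\dd(-\Delta)^{-\frac12}=\I-\dd(-\Delta)^{-\frac12}\delta(-\Delta)^{-\frac12}.
\end{equation}
For $\lambda>0$, let $T_\lambda$ be the multiplier with symbol $|\xi|(\lambda+|\xi|^2)^{-1/2}$.

\begin{proposition}\label{prop:whole}
\begin{enumerate}
\item $\PP_{\Rn}$ is the bounded projection of $\X$ onto $\{\delta U=0\}$ along $\{\dd U=0\}$.
\item Let $\X$ be admissible and $U\in\X$. As $\lambda\to0$, both $T_\lambda U$ and $T_\lambda^2U$ tend to $U$, in norm if $q<\infty$ and weak$^*$ if $q=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply \eqref{eq:P0} to each block $\Dj U$. The first expression gives $\delta\PP_{\Rn}U=0$, and $\PP_{\Rn}U=0$ if $\dd U=0$. The second gives $\dd(\I-\PP_{\Rn})U=0$, and $\PP_{\Rn}U=U$ if $\delta U=0$.

(ii) The symbols are dilates of one another, so the $T_\lambda$ are uniformly bounded by \ref{F1}. Convergence is clear on $\Sch_0$, and follows by density if $q<\infty$. If $q=\infty$, apply this to the predual.
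\end{proof}

\subsection{The half-space}

Throughout this subsection $\X$ is admissible.

\subsubsection{Reflection as a similarity}

Let $\rho^*$ be the pull-back by $\rho(x)=(x',-x_n)$, that is,
\[
(\rho^*U)_I=-U_I\circ\rho\quad\text{if }n\in I,\qquad(\rho^*U)_I=U_I\circ\rho\quad\text{if }n\notin I.
\]
This is an isometric involution of $\X$. It commutes with $\dd$, with $\delta$, with radial scalar multipliers, and hence with the Riesz transforms. We call $U$ \textbf{invariant} if $\rho^*U=U$, and write $\X^\rho$ for the closed subspace of invariant forms. Set
\[
\E:=(\I+\rho^*)\E_0 .
\]

\begin{proposition}\label{prop:key}
The operator $\E$ is an isomorphism from $\X(\Rp,\Lambda)$ onto $\X^\rho$, with inverse $\R$. For $u\in\X(\Rp,\Lambda)$:
\begin{enumerate}
\item $u\in\D(\dd)$ if and only if $\dd\E u\in\X$, and then $\dd\E u=\E\dd u$;
\item $u\in\D(\dd^*)$ if and only if $\delta\E u\in\X$, and then $\delta\E u=\E\dd^*u$.
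\end{enumerate}
\end{proposition}

\begin{proof}
All limits below are in $\Sch'$ and are given by Proposition \ref{prop:cut}. Let $\mathfrak s$ be the surface measure of $\{x_n=0\}$. Since $\nabla\one=-\nu\mathfrak s$, every smooth form $W$ satisfies
\begin{equation}\label{eq:jump}
\dd(\one W)=\one\dd W-(\nu\wedge W)\mathfrak s,\qquad\delta(\one W)=\one\delta W+(\nu\iprod W)\mathfrak s.
\end{equation}

\textbf{Step 1: the isomorphism.} Both $\E$ and $\R$ are bounded, $\E u$ is invariant, and $\R\E u=u$. Let $U\in\X^\rho$ and take a mollifier that is even in $x_n$. Then $U_\eps$ is invariant, so $(\I+\rho^*)(\one U_\eps)=U_\eps$. In the limit, $\E\R U=U$.

\textbf{Step 2: proof of (i).} If $\dd\E u\in\X$, then $\dd u=\R\dd\E u\in\X(\Rp,\Lambda)$. Conversely, let $U,V\in\X$ extend $u$ and $\dd u$, and take a one-sided mollifier. Then $\dd U_\eps=V_\eps$ on $\Rp$. The measure $(\nu\wedge U_\eps)\mathfrak s$ is carried by the fixed hyperplane of $\rho$, and each of its components contains $\dd x_n$. Hence $\rho^*$ changes its sign, and \eqref{eq:jump} gives
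\[
\dd(\I+\rho^*)(\one U_\eps)=(\I+\rho^*)(\one V_\eps).
\]
In the limit, $\dd\E u=\E\dd u$.

\textbf{Step 3: proof of (ii).} If $u\in\D(\dd^*)$, apply $\I+\rho^*$ to \eqref{eq:bc} to get $\delta\E u=\E\dd^*u$. Conversely, let $U=\E u$ satisfy $\delta U\in\X$, so that $\delta u=\R\delta U\in\X(\Rp,\Lambda)$. Take a mollifier that is even in $x_n$. Then $U_\eps$ is smooth and invariant, so the coefficients of $\nu\iprod U_\eps$ are odd in $x_n$ and vanish on the boundary. Now \eqref{eq:jump} gives
\[
\delta(\one U_\eps)=\one(\delta U)_\eps .
\]
In the limit, $\delta\E_0u=\E_0\delta u$, which is \eqref{eq:bc}.
\end{proof}

\subsubsection{The Hodge Laplacian and the Hodge decomposition}

\begin{theorem}\label{thm:lap}
The operator $-\LH$ is injective and sectorial of angle $0$ on $\X(\Rp,\Lambda)$. For $\mu\in(0,\pi)$ and $f\in\mathbf H^\infty(\Sigma_\mu)$,
\begin{equation}\label{eq:calc}
f(-\LH)=\R f(|D|^2)\E,\qquad\|f(-\LH)\|\lesssim_\mu\|f\|_\infty .
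\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, $\E$ maps $\D(\LH)$ onto the set of $U\in\X^\rho$ such that $\dd U$, $\delta U$, $\dd\delta U$ and $\delta\dd U$ lie in $\X$, and $\E\LH=\Delta\E$. This set equals $\{U\in\X^\rho:\Delta U\in\X\}$, because $\partial^\alpha(\I-\Delta)^{-1}$ is bounded for $|\alpha|\leqslant2$ by \ref{F1}. Thus $-\LH$ is similar to the part of $-\Delta$ in $\X^\rho$, a subspace preserved by radial multipliers.

It remains to recall the properties of $-\Delta$ on $\X$. It is injective because $\Sch'_h$ contains no nonzero polynomial. By Cauchy's estimates, $f(|\xi|^2)$ satisfies \ref{F1} with $M\lesssim_\mu\|f\|_\infty$. Taking $f(w)=z/(z-w)$ gives sectoriality of angle $0$. For decaying $f$, Cauchy's formula on each block gives $f(-\Delta)=f(|D|^2)$. For bounded $f$ the same identity follows from $(ef)(|D|^2)=e(|D|^2)f(|D|^2)$.
\end{proof}

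\begin{theorem}\label{thm:hodge}
Limits and closures are understood in norm if $q<\infty$, and weak$^*$ if $q=\infty$.
\begin{enumerate}
\item The operator $\PP:=\R\PP_{\Rn}\E$ is the bounded projection of $\X(\Rp,\Lambda)$ onto $\N(\dd^*)$ along $\N(\dd)$. It preserves the degree and does not depend on $\X$. On $\LL^2$ it is the orthogonal projection onto $\N(\dd^*)$.
\item For $\mathfrak d\in\{\dd,\dd^*\}$, the pointwise limit $\mathfrak d(-\LH)^{-1/2}:=\lim_{\lambda\to0}\mathfrak d(\lambda-\LH)^{-1/2}$ exists and is bounded on $\X(\Rp,\Lambda)$. It extends the composition of $\mathfrak d$ with the unbounded operator $(-\LH)^{-1/2}$. Moreover,
\[
\PP=\I-\dd(-\LH)^{-\frac12}\dd^*(-\LH)^{-\frac12}=\dd^*(-\LH)^{-\frac12}\dd(-\LH)^{-\frac12}.
\]
\item $\N(\dd)$ is the closure of the range of $\dd$, and $\N(\dd^*)$ is the closure of the range of $\dd^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
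(i) By Proposition \ref{prop:key},
\begin{equation}\label{eq:ker}
\E\,\N(\dd^*)=\{U\in\X^\rho:\delta U=0\},\qquad\E\,\N(\dd)=\{U\in\X^\rho:\dd U=0\}.
\end{equation}
Since $\PP_{\Rn}$ preserves $\X^\rho$, the first assertion is Proposition \ref{prop:whole}(i) restricted to $\X^\rho$. Both $\E$ and $\PP_{\Rn}$ preserve the degree, and neither depends on $\X$. On $\LL^2$, the map $\E/\sqrt2$ is an isometry and $\PP_{\Rn}$ is self-adjoint.

(ii) By \eqref{eq:calc} and Propositions \ref{prop:key} and \ref{prop:whole}(ii),
\[
\dd(\lambda-\LH)^{-\frac12}u=\R T_\lambda\,\dd(-\Delta)^{-\frac12}\E u\longrightarrow\R\,\dd(-\Delta)^{-\frac12}\E u .
\]
The same holds with $\dd^*$ on the left and $\delta$ on the right. If $u=(-\LH)^{1/2}v$, then $(\lambda-\LH)^{-1/2}u=\R T_\lambda\E v\to v$, so the two limits are $\dd v$ and $\delta v$. Since $\E\R=\I$ on $\X^\rho$, the formulas for $\PP$ are those of \eqref{eq:P0}.

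(iii) By \eqref{eq:ker} the kernels are closed, and by Proposition \ref{prop:key} they contain the respective ranges. Conversely,
\[
\dd\dd^*(\lambda-\LH)^{-1}u=\R T_\lambda^2(\I-\PP_{\Rn})\E u\longrightarrow(\I-\PP)u,
\]
and in the same way $\dd^*\dd(\lambda-\LH)^{-1}u\to\PP u$.
\end{proof}

This proves Theorem \ref{thm:main}.

\subsubsection{Hodge--Stokes and Hodge--Maxwell operators}

Let $\AH$ and $\mathbb M_\HH$ be the parts of $-\LH$ in $\N(\dd^*)$ and in $\N(\dd)$.

\begin{theorem}\label{thm:stokes}
The operators $\AH$ and $\mathbb M_\HH$ are injective and sectorial of angle $0$. They have a bounded $\mathbf H^\infty(\Sigma_\mu)$-functional calculus for every $\mu\in(0,\pi)$.
\end{theorem}

\begin{proof}
Radial multipliers preserve the two subspaces in \eqref{eq:ker}. Hence \eqref{eq:calc} restricts to $\N(\dd^*)$ and to $\N(\dd)$.
\end{proof}

\begin{remark}
The Hodge star $\star$ is a constant invertible matrix. Up to signs depending on the degree, it exchanges $\dd$ with $\delta$ and $\nu\wedge{}$ with $\nu\iprod{}$. Conjugation by $\star$ therefore gives the versions of all our results for the boundary conditions $\nu\wedge u=0$, $\nu\wedge\delta u=0$. In particular, if $\delta^*$ is $\dd$ subject to $\nu\wedge u=0$, then $\mathbb Q=\I-\star\PP\star^{-1}$ is the bounded projection onto $\N(\delta)$ along $\N(\delta^*)$.
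\end{remark}

\section{Higher regularity and global-in-time maximal regularity}\label{sec:mr}

In this section $p\in(1,\infty)$ and $q\in[1,\infty]$ are fixed, and $\Bd^s$ stands for $\Bd^s_{p,q}(\Rn)$.

\subsection{Besov spaces with compatibility conditions}\label{sec:high}

Above $s=1/p$, boundary values are elementary. Let $F\in\Sch'$ have finite $\Bd^s$-seminorm, with $s>1/p$. By \ref{F4}, the series $\sum_{j\geqslant0}\Dj F$ converges in $\LL^p$ and in $\mathrm{C}_b(\mathbb R_{x_n},\LL^p(\mathbb R^{n-1}))$, and the remainder is smooth. So $x_n\mapsto F(\cdot,x_n)$ is continuous with values in $\LL^1_{\rm loc}(\mathbb R^{n-1})$. The trace $F(\cdot,0)$ depends only on $\R F$, and it vanishes if $F$ is odd in $x_n$. If $s>1+1/p$, the same applies to $\nabla F$. In particular:
\begin{equation}\label{eq:odd}
\text{an invariant form $U$ has trace }\nu\iprod U=0\text{ if }s>\tfrac1p,\text{ and also }\nu\iprod\dd U=0\text{ if }s>1+\tfrac1p .
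\end{equation}

Now let $s\in(-1+1/p,2+1/p)\setminus\{1/p,1+1/p\}$ satisfy \eqref{C}. Following \cite{G}, let $\Bd^s_{p,q,\HH}$ be the space of $u\in\Bd^s_{p,q}(\Rp,\Lambda)$ such that, on the boundary,
\[
\nu\iprod u=0\quad\text{if }s>1/p,\qquad\qquad\nu\iprod\dd u=0\quad\text{if }s>1+1/p.
\]
For $s>1/p$, its subspaces $\Bd^{s,\sigma}_{p,q,\HH}$ and $\Bd^{s,\gamma}_{p,q,\HH}$ are defined by $\delta u=0$ and by $\dd u=0$. For $s<1/p$ they are $\N(\dd^*)$ and $\N(\dd)$. On locally integrable forms, $\E$ means pointwise reflection. This agrees with the earlier definition, since $U_\eps\to U$ in $\LL^1_{\rm loc}$.

\begin{proposition}\label{prop:high}
For such $s$, the operator $\E$ is an isomorphism from $\Bd^s_{p,q,\HH}$ onto $(\Bd^s)^\rho$, with inverse $\R$. It maps $\Bd^{s,\sigma}_{p,q,\HH}$ onto the invariant forms with $\delta U=0$, and $\Bd^{s,\gamma}_{p,q,\HH}$ onto those with $\dd U=0$.
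\end{proposition}

\begin{proof}
By Proposition \ref{prop:key} we may assume $s>1/p$. Let $F\in\Bd^s$ be scalar, let $f=\R F$, and write $\E_+$ and $\E_-$ for even and odd extension.

\textbf{Step 1: derivatives of the reflections.} By \ref{F4} and \eqref{C}, the series $\sum_{j<0}\Dj F$ converges uniformly, and its sum tends to $0$ at infinity. The rest of $F$ is in $\LL^p$. Hence $\E_\pm f\in\Sch'_h$, and \ref{F4} gives $\|\E_\pm f\|_{\Bd^s}\sim\|\nabla\E_\pm f\|_{\Bd^{s-1}}$. Moreover,
\begin{equation}\label{eq:der}
\partial_i\E_\pm f=\E_\pm\partial_if\ \ (i<n),\qquad\partial_n\E_+f=\E_-\partial_nf,\qquad\partial_n\E_-f=\E_+\partial_nf+2F(\cdot,0)\mathfrak s .
\end{equation}
These identities are clear for $F_\eps$, and they pass to the limit. Indeed, $F_\eps$ and its trace converge in $\LL^1_{\rm loc}$. The functions $\one\nabla F_\eps$ converge by Proposition \ref{prop:cut} if $s<1+1/p$, and in $\LL^1_{\rm loc}$ otherwise.

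\textbf{Step 2: the bounds.} If $s<1+1/p$, then $\Bd^{s-1}$ is admissible. By \eqref{eq:der} and Proposition \ref{prop:cut},
\[
\|\E_+f\|_{\Bd^s}\lesssim\|F\|_{\Bd^s},\qquad\text{and}\qquad\|\E_-f\|_{\Bd^s}\lesssim\|F\|_{\Bd^s}\ \text{ if }F(\cdot,0)=0 .
\]
If $s>1+1/p$, apply this to $\nabla F$ and use \eqref{eq:der} again. The first bound then holds provided $\partial_nF(\cdot,0)=0$. The second holds as stated, since $F(\cdot,0)=0$ implies $\partial_iF(\cdot,0)=0$ for $i<n$.

\textbf{Step 3: forms.} The condition $\nu\iprod u=0$ says that $u_I(\cdot,0)=0$ for $n\in I$, and these are the coefficients that $\E$ extends oddly. Given this, $\nu\iprod\dd u=0$ says that $\partial_nu_I(\cdot,0)=0$ for $n\notin I$, and these are the coefficients extended evenly. So $\E$ is bounded on $\Bd^s_{p,q,\HH}$ by Step 2. By \eqref{eq:odd}, $\R$ maps $(\Bd^s)^\rho$ into $\Bd^s_{p,q,\HH}$, and it is the inverse of $\E$.

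Finally, $\delta\E u$ and $\dd\E u$ belong to $(\Bd^{s-1})^\rho$ and restrict to $\delta u$ and $\dd u$. On that space $\R$ is injective, by Proposition \ref{prop:key} if $s-1<1/p$, and because its elements are functions otherwise. This gives the last assertion.
\end{proof}

Combining this with Proposition \ref{prop:whole}(i), we recover \cite[Corollary~3.14]{G}.

\begin{corollary}\label{cor:high}
Let $s\in(-1+1/p,2+1/p)\setminus\{1/p,1+1/p\}$ satisfy \eqref{C}. Then $\PP=\R\PP_{\Rn}\E$ is bounded on $\Bd^s_{p,q,\HH}$, and it is the projection onto the first summand of
\[
\Bd^s_{p,q,\HH}=\Bd^{s,\sigma}_{p,q,\HH}\oplus\Bd^{s,\gamma}_{p,q,\HH}.
\]
\end{corollary}

\subsection{Maximal regularity for the Hodge--Stokes system}

By \eqref{eq:calc}, $e^{-t\AH}=\R e^{t\Delta}\E$. By Proposition \ref{prop:high}, this formula defines the semigroup on all the spaces $\Bd^{s,\sigma}_{p,q,\HH}$. A mild solution of \eqref{HSS} is a function satisfying Duhamel's formula
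\begin{equation}\label{eq:duh}
u(t)=e^{-t\AH}u_0+\int_0^te^{-(t-\tau)\AH}f(\tau)\,\dd\tau ,
\end{equation}
so there is at most one.

\begin{theorem}\label{thm:mr}
\begin{enumerate}
\item Under the assumptions of Theorem \ref{thm:main3}, the function \eqref{eq:duh} belongs to $\mathrm{C}_b([0,T),\Bd^{r,\sigma}_{p,q,\HH})$, solves \eqref{HSS} and satisfies \eqref{eq:mr}.
\item Let $q=\infty$, $s\in(-1+1/p,1/p)$ and $f\in\LL^\infty((0,T),\Bd^{s,\sigma}_{p,\infty,\HH})$. Let $u_0$ lie in the domain of $\AH$ on $\Bd^s_{p,\infty}$, which contains its domain on $\Hd^{s,p}$. Then \eqref{eq:duh} solves \eqref{HSS}, and
\[
\|(\partial_tu,\nabla^2u)\|_{\LL^\infty(\Bd^s_{p,\infty})}\lesssim_{p,s,n}\|f\|_{\LL^\infty(\Bd^s_{p,\infty})}+\|\AH u_0\|_{\Bd^s_{p,\infty}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) we have $s\leqslant r<2+1/p$, so Proposition \ref{prop:high} applies to both $s$ and $r$. In both cases, put $U_0=\E u_0$ and $F=\E f$. Then $u=\R U$, where
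\[
U(t)=e^{t\Delta}U_0+\int_0^te^{(t-\tau)\Delta}F(\tau)\,\dd\tau .
\]
The form $U(t)\in\Sch'_h$ is invariant, $\delta U=0$, and $\partial_tU=\Delta U+F$. By \ref{F4},
\[
\|\Dj U(t)\|_{\LL^p}\lesssim e^{-c4^jt}\|\Dj U_0\|_{\LL^p}+\int_0^te^{-c4^j(t-\tau)}\|\Dj F(\tau)\|_{\LL^p}\,\dd\tau .
\]
Young's inequality in time gives, uniformly in $T$,
\[
4^{j(1-\frac1q)}\|\Dj U\|_{\LL^\infty(\LL^p)}+4^j\|\Dj U\|_{\LL^q(\LL^p)}\lesssim4^{j(1-\frac1q)}\|\Dj U_0\|_{\LL^p}+\|\Dj F\|_{\LL^q(\LL^p)} .
\]
Multiply by $2^{js}$ and take the $\ell^q$-norm in $j$. For $q<\infty$, Fubini's theorem and restriction to $\Rp$ give \eqref{eq:mr}. The same inequality shows that $\sum_j\Dj U$ converges in $\Bd^r$ uniformly in time, so $U$ is continuous. For $q=\infty$, we also use $4^j\|\Dj U_0\|_{\LL^p}\lesssim\|\Dj\Delta U_0\|_{\LL^p}$ and $-\Delta U_0=\E\AH u_0$.

For almost every $t$, the invariant form $U(t)$ has finite $\Bd^{s+2}$-seminorm, and $s+2>1+1/p$. The boundary conditions in \eqref{HSS} therefore follow from \eqref{eq:odd}.
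\end{proof}

\begin{remark}
For vector fields, the boundary conditions read $u_n=0$ and $\partial_nu_i=0$ for $i<n$. As noted in \cite[Section~3.3]{G}, these are the Navier-slip conditions. For $f\in\LL^q((0,T),\Bd^s_{p,q,\HH})$, the Stokes system with pressure is then solved by applying Theorem \ref{thm:mr} to $\PP f$ and setting $\nabla\mathfrak p=(\I-\PP)f$. Corollary \ref{cor:high} bounds $\nabla\mathfrak p$.
\end{remark}

\appendix
\section{Appendix: Multiplication by the indicator of the half-space}\label{app}

Step 1 below follows the idea of \cite{LMV}: a Hardy inequality controls the commutator of $\one$ with the fractional Laplacian.

\begin{proof}[Proof of Proposition \ref{prop:cut}]
\textbf{Step 1: $\|\one f\|_{\Hd^{s,p}}\lesssim\|f\|_{\Hd^{s,p}}$ for $f\in\Sch_0$ and $0<s<1/p$.} Let $g=(-\Delta)^{s/2}f$, so that $f$ is a constant multiple of $|\cdot|^{s-n}*g$. Both $v=f$ and $v=\one f$ satisfy $\|v-v(\cdot-z)\|_{\LL^1}\lesssim_f\min(1,|z|)$. Hence the integral in
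\[
(-\Delta)^{s/2}v=c_{n,s}\int_{\Rn}\frac{v-v(\cdot-z)}{|z|^{n+s}}\,\dd z
\]
converges in $\LL^1$, and the formula is verified by taking Fourier transforms. It follows that $(-\Delta)^{s/2}(\one f)=\one g+h$, where
\[
h(x)=c_{n,s}\int_{\Rn}\frac{\one(x)-\one(y)}{|x-y|^{n+s}}f(y)\,\dd y .
\]
Only points with $x_ny_n<0$ contribute, and there $|x_n-y_n|=|x_n|+|y_n|$. We must show that $\|h\|_{\LL^p}\lesssim\|g\|_{\LL^p}$.

Write $[v](t)=\|v(\cdot,t)\|_{\LL^p(\mathbb R^{n-1})}$ and $w(t)=|t|^{-s}[f](t)$. For $a>-1$ we have $\int_{\mathbb R^{n-1}}|(x',t)|^{-n-a}\,\dd x'=C_a|t|^{-1-a}$. Use Young's inequality in $x'$ with $a=-s$ and with $a=s$, and substitute $\tau=ty$:
\begin{align*}
w(t)&\lesssim|t|^{-s}\int_{\mathbb R}|t-\tau|^{s-1}[g](\tau)\,\dd\tau=\int_{\mathbb R}|1-y|^{s-1}[g](ty)\,\dd y,\\
[h](t)&\lesssim\int_{\mathbb R}\frac{[f](\tau)}{(|t|+|\tau|)^{1+s}}\,\dd\tau=\int_{\mathbb R}\frac{|y|^s}{(1+|y|)^{1+s}}\,w(ty)\,\dd y .
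\end{align*}
Dilation by $y$ multiplies the $\LL^p(\mathbb R)$-norm by $|y|^{-1/p}$. So Minkowski's inequality gives
\[
\|h\|_{\LL^p}\lesssim\Big(\int_{\mathbb R}\frac{|y|^{s-1/p}}{(1+|y|)^{1+s}}\,\dd y\Big)\Big(\int_{\mathbb R}|1-y|^{s-1}|y|^{-1/p}\,\dd y\Big)\|g\|_{\LL^p}.
\]
Both integrals are finite because $0<s<1/p<1$.

\textbf{Step 2: the admissible spaces $\Hd^{s,p}$.} The bound of Step 1 is trivial for $s=0$. For $-1+1/p<s<0$ it follows by duality, since $0<-s<1/p'$. By density, multiplication by $\one$ extends from $\Sch_0$ to a bounded operator $\chi$ on $\Hd^{s,p}$.

Let $f_j\in\Sch_0$ tend to $U$ in $\Hd^{s,p}$. Then $\varphi_\eps*f_j\in\Sch_0$ tends to $U_\eps$ in $\Hd^{s,p}$, and also uniformly, because $\varphi_\eps\in\Hd^{-s,p'}$. Hence $\chi U_\eps=\one U_\eps$. Since $U_\eps\to U$ in $\Hd^{s,p}$, we get $\one U_\eps\to\chi U$.

\textbf{Step 3: the other spaces.} The formula $\chi U=\lim\one U_\eps$ does not involve $s$. It therefore defines a bounded operator on sums, intersections and real interpolation spaces of the spaces in Step 2. By \ref{F3}, this gives first the admissible $\mathrm{H}^{s,p}$ and then all admissible Besov spaces.

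Finally, let $q=\infty$ and $\Psi\in\Sch$. Then $\one\Psi=\chi\Psi$ belongs to the predual of $\X$, which is admissible and in which mollifications converge in norm. Passing to the limit in $\langle\one U_\eps,\Psi\rangle=\langle U_\eps,\one\Psi\rangle$ gives $\langle\chi U,\Psi\rangle=\langle U,\chi\Psi\rangle$. So $\chi$ is the transpose of a bounded operator on the predual, and is weak$^*$ continuous.
\end{proof}

\end{document}
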